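\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\def\Lip{\operatorname{Lip}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\tr{\operatorname{tr}}
\def\id{\operatorname{id}}
\def\er{\mathbb R}
\def\en{\mathbb N}
\def\zet{\mathbb Z}
\def\E{\mathbb E}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{On a characterization of Hilbert spaces by approximation in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space is isomorphic to a Hilbert space if and only if the Lipschitz-free spaces over its finite-dimensional compact subsets have the bounded approximation property with a common constant. Consequently, every non-Hilbertian Banach space contains a compact set whose free space has the approximation property but not the bounded one. We also show that the worst constant for compact subsets of $n$-dimensional normed spaces is of order $\sqrt n$.
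\end{abstract}
\maketitle

\section*{Introduction}

For a metric space $M$, let $\lambda(M)$ be the infimum of those $\lambda$ for which the Lipschitz-free space $\F(M)$ has the $\lambda$-bounded approximation property ($\lambda$-BAP). G.~Lancien and E.~Perneck\'a \cite{LP} proved that $\lambda(M)\le Cn$ for every subset $M$ of an $n$-dimensional normed space, and that $\lambda(M)\le C\sqrt n$ if the norm is Euclidean. The value is $1$ for the whole space \cite{GK}, for compact convex sets \cite{PS}, for closed $\C^1$-submanifolds \cite{ST} and, by \cite{AGPP}, for purely $1$-unrectifiable sets. G.~Godefroy \cite{Go} asked whether it is always $1$; see \cite{ST} for an account.

We study the isomorphic form of this problem: in which spaces does the constant stay bounded when the dimension grows, and how large can it be? For a Banach space $X$, put
$$\Lambda(X):=\sup\{\lambda(M):\ M\subset X\text{ is compact and spans a finite-dimensional subspace}\}.$$
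Our main result answers the first question.

\begin{thm}\label{t:main}
For a Banach space $X$, the following conditions are equivalent.
\begin{enumerate}[\upshape (i)]
\item $X$ is isomorphic to a Hilbert space.
\item $\Lambda(X)<\infty$.
\end{enumerate}
If they fail, then $X$ contains a compact set $K$ such that $\F(K)$ has the approximation property and fails the BAP.
\end{thm}

G.~Godefroy and N.~Ozawa \cite{GO} showed that a separable space without the BAP contains a compact set whose free space fails the BAP. This cannot give Theorem \ref{t:main}, because there are non-Hilbertian spaces all of whose subspaces have the BAP \cite{Jo,JS}. A free space with the approximation property and without the BAP was recently found in \cite{OA2}, over an infinite uniformly discrete, hence non-compact, metric space.

Theorem \ref{t:main} is deduced from the first part of the following quantitative result. The second part gives the optimal order in the theorem of Lancien and Perneck\'a and, in particular, a negative answer to the question of Godefroy. Here $d(X)$ is the Banach--Mazur distance from $X$ to the Euclidean space of the same dimension.

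\begin{thm}\label{t:quant}
There is a universal constant $c>0$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item If $X$ is finite-dimensional and $N$ is large enough, then
$$c\sqrt{d(X)}\le\Lambda(X\oplus_2\ell_2^N)\le d(X).$$
\item We have $\Lambda(\ell_\infty^n)\ge c\sqrt n$, while $\Lambda(X)\le\sqrt n$ for every $n$-dimensional $X$.
\end{enumerate}
\end{thm}

Our proofs have two points of contact with the paper of M.~C\'uth, M.~Doucha and P.~Wojtaszczyk \cite{CDW}. To study $\F(\er^n)$, they mollify Lipschitz functions and pass to the dual of $\C^1$, whose elements are represented by measures. We use this duality, with a mollifier adapted to a given measure, to get the upper estimates. They also transfer a linear obstruction to a convergent sequence built from finer and finer finite nets. Our examples are unions of parallel convex sets indexed by such a sequence. Our obstruction is an Enflo-type Banach space, and the main point is that such a space can be attached to \emph{every} normed space which is far from Euclidean. The choice of the nets relies on an idea from \cite{OA1}. Further credits are given where the arguments appear.

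All spaces are real. Euclidean norms are denoted by $|\cdot|$, the unit ball of $X$ by $B_X$, and the average over a finite set by $\E$. A contraction is a linear operator of norm at most one.

\section{Basic facts about approximation in Lipschitz-free spaces}\label{s:basic}

Recall that $x\mapsto\delta_x$ embeds a pointed metric space $M$ isometrically into $\F(M)$, and that a Lipschitz map from $M$ to a Banach space which vanishes at the base point extends to an operator on $\F(M)$ whose norm is the Lipschitz constant; see \cite{CDW}. This has two immediate consequences.
\begin{enumerate}[(F1)]
\item If $M$ is compact, then $\lambda(M)\le\lambda$ if and only if for every $\eps>0$ there is a $(\lambda+\eps)$-Lipschitz map $\varphi$ from $M$ into a finite-dimensional subspace of $\F(M)$ with $\|\varphi(x)-\delta_x\|\le\eps$ for $x\in M$.
\item If $i:M'\to M$ and $r:M\to M'$ satisfy $r\circ i=\id$, then $\lambda(M')\le\Lip(i)\Lip(r)\lambda(M)$. This applies to retracts and to bi-Lipschitz copies.
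\end{enumerate}
We will also use the classical matrix criterion for Hilbert spaces, see \cite[Chapter 2]{Pi2}.
\begin{enumerate}[(F1)]\setcounter{enumi}{2}
\item A Banach space $X$ is $D$-isomorphic to a Hilbert space if and only if $\sum_i\|\sum_ja_{ij}x_j\|^2\le D^2\sum_j\|x_j\|^2$ for all orthogonal matrices $(a_{ij})$ and all $x_j\in X$.
\end{enumerate}
Finally, for a finite-dimensional subspace $E$ of a Banach space $Z$, we put
$$\kappa(E,Z):=\inf\{\|S\|:\ S:Z\to Z\text{ has finite rank and }Se=e\text{ for }e\in E\}.$$

\section{Subsets of Euclidean spaces}\label{s:euclid}

The upper estimates in Theorems \ref{t:main} and \ref{t:quant} come from the following statement.

\begin{thm}\label{t:euclid}
If $M\subset\ell_2^n$ is compact, then $\lambda(M)\le1$.
\end{thm}

We need the decomposability bundle of G.~Alberti and A.~Marchese \cite{AM}. To every finite Borel measure $\mu$ on $\er^n$ they assign a Borel field $x\mapsto V(x)$ of linear subspaces with these properties.
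\begin{enumerate}[(a)]
\item If $f:\er^n\to\er$ is Lipschitz, then for $\mu$-a.e.\ $x$ the restriction of $f$ to $x+V(x)$ is differentiable at $x$.
\item If $\tau$ is a finite $\er^n$-valued measure whose divergence is a finite measure, then the density $d\tau/d\mu$ of its absolutely continuous part lies in $V(x)$ for $\mu$-a.e.\ $x$.
\end{enumerate}
Property (a) is \cite[Theorem 1.1]{AM}. Property (b) is \cite[Theorem 5.10]{AM} combined with the locality of the bundle \cite[Proposition 2.9]{AM}.

In the next two lemmas, $\mu$ is a Borel probability on $M$, $\pi(x)$ is the orthogonal projection onto $V(x)$, and $\eta>0$. The first lemma is a variant of the width functions of \cite{AM}; compare also \cite{BCJ}.

\begin{lemma}\label{l:flat}
There is a $\C^1$ map $\psi:\er^n\to\er^n$ such that $|\psi(x)-x|\le\eta$ and $\|D\psi(x)\|\le1+\sqrt n$ for all $x$, and $\int\|D\psi-\pi\|\,d\mu\le\eta$.
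\end{lemma}
\begin{proof}
Let $w$ be a Borel vector field with $|w|\le1$ and $w(x)\perp V(x)$. Fix $\theta>0$ and let $\mathcal B$ be the unit ball of $\C^1_0(\er^n)$ for the norm $\max\{\|f\|_\infty/\theta,\|\nabla f\|_\infty\}$. We claim that $w$ is in the closure of $\{\nabla f: f\in\mathcal B\}$ in $L_1(\mu;\er^n)$. If not, there is $\sigma\in L_\infty(\mu;\er^n)$ with
$$\int\sigma\cdot w\,d\mu>s:=\sup_{f\in\mathcal B}\int\sigma\cdot\nabla f\,d\mu .$$
The map $f\mapsto(f/\theta,\nabla f)$ is an isometry into $\C_0(\er^n)\oplus_\infty\C_0(\er^n;\ell_2^n)$. By the Hahn--Banach theorem there are a scalar measure $\nu_0$ and a vector measure $\nu$ with $\|\nu_0\|+\|\nu\|=s$ and
$$\int\sigma\cdot\nabla f\,d\mu=\theta^{-1}\int f\,d\nu_0+\int\nabla f\cdot d\nu,\qquad f\in\C_0^1(\er^n).$$
So the divergence of $\sigma\mu-\nu$ is a finite measure. By (b), $\sigma\cdot w=(d\nu/d\mu)\cdot w$ almost everywhere. Hence $\int\sigma\cdot w\,d\mu\le\|\nu\|\le s$, a contradiction.

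Apply the claim, with $\theta$ small, to the $n$ rows of $\id-\pi(x)$. We get functions $f_1,\dots,f_n$, and $\psi:=\id-(f_1,\dots,f_n)$ is as required.
\end{proof}

\begin{lemma}\label{l:smooth}
There is a $\C^1$ map $\Phi:\er^n\to\F(M)$ such that $\|\Phi(x)-\delta_x\|\le\eta$ on $M$, $\int\|D\Phi(x)\pi(x)\|\,d\mu\le1+\eta$, and $\|D\Phi\|\le2L_0$ everywhere, where $L_0$ depends only on $n$.
\end{lemma}
\begin{proof}
By \cite{JLS}, the map $\delta$ has an $L_0$-Lipschitz extension $\Delta:\er^n\to\F(M)$ with $L_0=L_0(n)\ge1$. Let $\Delta^s$ be its convolution with a smooth probability density supported in the ball of radius $s$. It is $L_0$-Lipschitz and $\|\Delta^s-\Delta\|\le L_0s$.

Fix $\theta\in(0,1)$. Choose disjoint compact sets $K_1,\dots,K_m\subset M$ of total measure at least $1-\theta$, and orthogonal projections $\pi_j$ onto subspaces $V_j$, with $\|\pi(x)-\pi_j\|\le\theta$ on $K_j$. Choose smooth functions $\chi_j\ge0$ with bounded gradients such that $\sum\chi_j=1$ and $\chi_j=1$ near $K_j$. For $r>0$, let $\Phi_j(x)$ be the mean of $\Delta^{\theta r}$ over the disc $x+rB_{V_j}$, and put $\Phi:=\sum\chi_j\Phi_j$. Then $\|\Phi_j-\Delta\|\le2L_0r$ and
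$$D\Phi=\sum\chi_jD\Phi_j+\sum(\Phi_j-\Delta)D\chi_j.$$
So the first and the last requirement hold for small $r$.

The function $\dist(\cdot,M)$ has a minimum at each point of $M$. Thus (a) gives $\dist(x+v,M)=o(|v|)$, $v\in V(x)$, for $\mu$-a.e.\ $x$. For such $x\in K_j$ and small $r$, the disc $x+rB_{V_j}$ lies within distance $2\theta r$ of $M$. As $\delta$ is an isometry, any two points $a,b$ of this disc satisfy
$$\|\Delta^{\theta r}(a)-\Delta^{\theta r}(b)\|\le|a-b|+10L_0\theta r .$$
Let $e\in V_j$ be a unit vector. Integrating $\partial_e\Delta^{\theta r}$ along the chords of the disc parallel to $e$, we get $\|D\Phi_j(x)e\|\le1+C\theta$. Here and below $C$ depends only on $n$. Hence $\|D\Phi(x)\pi(x)\|\le1+C\theta$, and Fatou's lemma gives $\limsup_{r\to0}\int\|D\Phi(x)\pi(x)\|\,d\mu\le1+C\theta$. It remains to take $\theta$ and then $r$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:euclid}]
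Fix $\eps>0$ and a closed ball $B$ with $M$ in its interior. Put $L:=2L_0(1+\sqrt n)+1$. For $\eta>0$, let $\C_\eta$ be the convex set of all $L$-Lipschitz $\C^1$ maps $\varphi:B\to\F(M)$ with finite-dimensional range and $\|\varphi(x)-\delta_x\|\le\eta$ on $M$.

For every probability $\mu$ on $M$, some $\varphi\in\C_\eta$ satisfies $\int\|D\varphi\|\,d\mu<1+\eps$. Indeed, take $\Phi$ from Lemma \ref{l:smooth} and then $\psi$ from Lemma \ref{l:flat}, with small parameters. Since $D\Phi$ is uniformly continuous on bounded sets, $\Phi\circ\psi$ satisfies all the estimates with room to spare. On $B$ it is a $\C^1$-limit of maps with finite-dimensional range: mollify it and replace the integral by Riemann sums.

The functions in $\C(M)$ which dominate $\|D\varphi\|$ for some $\varphi\in\C_\eta$ form a convex set. By the previous paragraph, no probability separates it from the open convex set $\{h:\max h<1+\eps\}$. So the two sets meet, and there is $\varphi\in\C_\eta$ with $\|D\varphi\|<1+\eps$ on $M$. For $x,y\in M$ we then have
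\begin{equation}\label{e:good}
\|\varphi(x)-\varphi(y)\|\le(1+\eps)|x-y|
\end{equation}
if $|x-y|\le s$, for some $s>0$. By the definition of $\C_\eta$, \eqref{e:good} also holds if $|x-y|\ge2\eta/\eps$.

Starting with $\eta_1=\eps$, choose such maps $\varphi_i\in\C_{\eta_i}$, $i\le m$, with $\eta_i$ decreasing so fast that the intervals $(s_i,2\eta_i/\eps)$ are disjoint. Each pair $x,y$ violates \eqref{e:good} for at most one $i$. So the average of the $\varphi_i$ is $(1+\eps+L/m)$-Lipschitz on $M$ and $\eps$-close to $\delta$. We conclude by (F1).
\end{proof}

\section{A network in $\er^4$}\label{s:net}

In this section we build a labelled subset of $\er^4$. Every Lipschitz map from it to a finite-dimensional space has, somewhere, increments which are determined by the labels.

\begin{prop}\label{p:net}
Let $H$ be a Banach space and let $H_0\subset B_H$ be countably infinite. There are a set $A\subset[0,1]^4$ and a $4$-Lipschitz map $g:A\to B_H$ with the following property. Let $u:A\to\ell_2^k$ be $1$-Lipschitz, let $\Gamma\subset H_0$ be finite and let $\eps>0$ be rational. Then there are $t>0$ and vectors $b,c_p\in\ell_2^k$ $(p\in\Gamma)$ such that, for all distinct $p,q\in\Gamma$, some $a,a'\in A$ satisfy
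\begin{gather*}
|a'-a|=t(\|q-p\|+\eps),\qquad g(a')-g(a)=t(q-p),\\
\big|u(a')-u(a)-t(c_q-c_p)-t(\|q-p\|+\eps)b\big|\le\eps t .
\end{gather*}
\end{prop}

Sheets at sparse scales, strips of very different widths and a lexicographically extremal derivative were used in \cite{OA1} to obstruct bi-Lipschitz embeddings of a doubling subset of $\ell_2$. We borrow all three. We work with three directions instead of two, which leaves room to bring any two labels to a prescribed distance.

\subsection*{Patterns}
A pattern is determined by a finite set $\Gamma\subset H_0$ with at least two points, a rational $\eps>0$ and integers $W_1,W_2\ge2$. For each $\Gamma$, fix a sequence $(p_i)_{i\in\zet}$ in $\Gamma$, of some period $m$, in which every ordered pair of distinct points occurs as $(p_i,p_{i+1})$. Put $s_0:=0$, $s_{i+1}:=s_i+\eps+\|p_{i+1}-p_i\|$ and
$$T_1:=2W_1\cdot\#\Gamma,\qquad T_2:=4W_2,\qquad T_3:=s_m .$$
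Let $x_p$, $p\in\Gamma$, enumerate $0,2W_1,\dots,T_1-2W_1$. Define
\begin{gather*}
X_p:=(x_p,x_p+W_1)+T_1\zet,\qquad Y_0:=(0,W_2)+T_2\zet,\qquad Y_1:=Y_0+2W_2,\\
Z_p:=\bigcup_{i:\,p_i=p}(s_i,s_i+\eps),\qquad
R_p:=(\er\times Y_1\times Z_p)\cup(X_p\times\er\times Z_p)\cup(X_p\times Y_0\times\er).
\end{gather*}
The sets $R_p$ are open and have period $T_j$ in the $j$-th coordinate. For $p\ne q$ we have $\dist(Z_p,Z_q)\ge\|p-q\|$ by the triangle inequality. Also $\dist(X_p,X_q)\ge2$ and $\dist(Y_0,Y_1)\ge2$. Hence
\begin{equation}\label{e:sep}
\dist(R_p,R_q)\ge\|p-q\|.
\end{equation}
Put $R:=\bigcup_pR_p$, and define the label $\xi:R\to B_H$ by $\xi:=p$ on $R_p$.

\subsection*{The set $A$}
Take a sequence $(R^n,\xi^n)$ in which each of the countably many patterns occurs infinitely often. Let $\gamma_n\in(0,1]$ be a lower bound for the distances between distinct labels of the $n$-th pattern. Put $t_1:=1/2$ and $t_{n+1}:=\gamma_nt_n/3$, so that $\sum_{j>n}t_j\le\gamma_nt_n/2$. For finite $S\subset\en$ let
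$$h_S:=\sum_{n\in S}t_n,\qquad \Omega_S:=(0,1)^3\cap\bigcap_{n\in S}t_nR^n .$$
The number $h_S$ determines $S$. We define
$$A:=\bigcup_S\Omega_S\times\{h_S\},\qquad g(x,h_S):=\sum_{n\in S}t_n\,\xi^n(x/t_n).$$

\begin{claim}
The map $g$ is $4$-Lipschitz.
\end{claim}
\begin{proof}
Take $(x,h_S),(x',h_{S'})\in A$ at distance $\rho$. Let $n$ be the first index which either belongs to exactly one of $S,S'$, or belongs to both and gives different labels $p,q$. If there is none, the values of $g$ agree. The indices after $n$ contribute at most $\gamma_nt_n$ to the difference of the values. In the first case $\rho\ge|h_S-h_{S'}|\ge t_n/2$, and the difference is at most $2t_n$. In the second case $\rho\ge t_n\|p-q\|\ge\gamma_nt_n$ by \eqref{e:sep}, and the difference is at most $2\rho$.
\end{proof}

Now let $u,\Gamma,\eps$ be as in the proposition; we may assume that $\#\Gamma\ge2$. Write $u_S:=u(\cdot,h_S)$. Let $\K$ be the closure of the set of all derivatives $Du_S(x)$, where $S$ is arbitrary and $x\in\Omega_S$ is a point of differentiability. This is a compact set of matrices $D$ with columns $D_1,D_2,D_3\in\ell_2^k$. Put $\K_0:=\K$. For $j=1,2,3$, let $B_j$ be a $j$-th column of maximal norm of a matrix in $\K_{j-1}$, and put $\K_j:=\{D\in\K_{j-1}:D_j=B_j\}$. We obtain a matrix $B=(B_1,B_2,B_3)\in\K$.

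\begin{claim}\label{c:box}
For every $\eta>0$ there is $w(\eta)>0$ with the following property. Let $I\subset\er^3$ be an open axis-parallel box, and let $v:I\to\ell_2^k$ be Lipschitz with $|v|\le3$ and $B+Dv\in\K$ a.e. If the first $j$ sides of $I$ have length at least $w(\eta)$, then the mean of $|\partial_jv|$ over $I$ is at most $\eta$.
\end{claim}
\begin{proof}
The mean of $\partial_iv$ has norm at most $6$ divided by the length of the $i$-th side. Suppose the claim fails. A weak$^*$ limit of distributions of $B+Dv$ is then a probability $\nu$ on $\K$ such that, for some $j$, we have $\int D_i\,d\nu=B_i$ for $i\le j$ and $\int|D_j-B_j|\,d\nu\ge\eta$. If $i\le j$ and $\nu$ is concentrated on $\K_{i-1}$, then
$$\int|D_i-B_i|^2\,d\nu=\int|D_i|^2\,d\nu-|B_i|^2\le0,$$
so $\nu$ is concentrated on $\K_i$. By induction it is concentrated on $\K_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:net}]
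The numbers $m$ and $T_3$ depend only on $\Gamma$ and $\eps$. Write $\eta_j:=\eps/(12(m+1)T_j)$. Choose integers $W_2,W_1\ge2$ and $K\ge1$, in this order, so that
$$W_2\ge w(\eta_3),\qquad W_1\ge\max\{w(\eta_2),w(\eta_3)\},\qquad KT_j\ge w(\eta_j)\quad(j=1,2,3).$$
This is possible because $\eta_2$ depends on $W_2$ but not on $W_1$. A pattern $R$ is now fixed. Put $I_0:=\prod_j[0,(K+1)T_j]$.

Pick $S$ and a point of differentiability $x_0\in\Omega_S$ with $2\|Du_S(x_0)-B\|\diam I_0\le1$. Let $n>\max S$ be a large index with this pattern, and write $t:=t_n$. Take $z\in\prod_jT_j\zet$ with $|z-x_0/t|\le\diam I_0$. For large $n$ the box $t(z+I_0)$ lies in $\Omega_S$. For $x\in R\cap I_0$ put
$$v(x):=t^{-1}\Big(u_{S\cup\{n\}}\big(t(z+x)\big)-u_S(x_0)-B\big(t(z+x)-x_0\big)\Big).$$
We have $|u_{S\cup\{n\}}-u_S|\le t$, and $u_S$ is differentiable at $x_0$. So $|v|\le3$ if $n$ is large. Clearly $B+Dv\in\K$ a.e.

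Consider the random point $o:=(k_1T_1,k_2T_2,k_3T_3)+\alpha$. Here each $k_j$ is uniform in $\{0,\dots,K-1\}$, $\alpha$ is uniform in $(0,W_1)\times(0,W_2)\times(0,\eps)$, and all are independent. Put
$$a_i:=o+(0,2W_2,s_i)\quad(0\le i\le m),\qquad o_p:=o+(x_p,0,0)\quad(p\in\Gamma).$$
With $p=p_i$, the polygonal path
$$a_i\ \to\ o+(x_p,2W_2,s_i)\ \to\ o+(x_p,0,s_i)\ \to\ o_p$$
lies in $R_p$, and its $j$-th segment is parallel to the $j$-th axis.

Fix such a segment and condition on the $k_l$ with $l\neq j$. Its two constant coordinates are uniformly distributed in a rectangle, independently of $k_j$. Its $j$-th coordinate stays in $[k_jT_j,(k_j+2)T_j]$. The product of the rectangle with the interval $(0,(K+1)T_j)$ in the $j$-th coordinate is a box $I\subset R_p\cap I_0$. For $j=1,2,3$ its sides are, respectively,
$$\big((K+1)T_1,W_2,\eps\big),\qquad\big(W_1,(K+1)T_2,\eps\big),\qquad\big(W_1,W_2,(K+1)T_3\big).$$
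By Claim \ref{c:box}, the mean of $|\partial_jv|$ over $I$ is at most $\eta_j$. By Fubini's theorem, the expected norm of the increment of $v$ along the segment is at most $\frac2K(K+1)T_j\eta_j\le4T_j\eta_j$. Summing over the $3(m+1)$ segments, we find a point $o$ with
$$\sum_{i=0}^m|v(a_i)-v(o_{p_i})|\le\eps .$$

Put $c_p:=v(o_p)$ and $b:=B_3$. Given $p\ne q$, take $0\le i<m$ with $(p_i,p_{i+1})=(p,q)$. Let $a:=(t(z+a_i),h_{S\cup\{n\}})$ and $a':=(t(z+a_{i+1}),h_{S\cup\{n\}})$. Then $a'-a=t(\|q-p\|+\eps)e_3$. The labels with indices in $S$ are constant on the connected set $t(z+I_0)$, so $g(a')-g(a)=t(q-p)$. Finally,
$$u(a')-u(a)=t\big(v(a_{i+1})-v(a_i)\big)+t(\|q-p\|+\eps)b,$$
which gives the last estimate.
\end{proof}

\section{From operators to compact sets}\label{s:bundle}

We now reduce the lower estimates to a linear problem. That badly complemented subspaces matter for Godefroy's question was noticed in \cite{ST}, where they obstruct the method of \cite{PS}.

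\begin{prop}\label{p:bundle}
Let $E$ be a finite-dimensional proper subspace of a separable Banach space $Z$. Let $X$ be finite-dimensional and let $\Theta:Z\to X$ be a contraction which is isometric on $E$. Then $X\oplus_\infty\ell_2^4$ contains a compact set $M$ with $\lambda(M)\ge\kappa(E,Z)/9$.
\end{prop}
\begin{proof}
Let $Q:Z\to H:=Z/E$ be the quotient map and let $J$ be a bounded linear right inverse of $Q$. Then $\Pi:=\id-JQ$ is a projection onto $E$. Fix a countable dense $\mathbb Q$-linear subspace $H_1\subset H$, and take $A$ and $g$ from Proposition \ref{p:net} with $H_0:=H_1\cap B_H$.

Let $A_1\subset A_2\subset\cdots$ be finite sets whose union $A_\infty$ is dense in $A$. With $r_k:=4^{-k}$, put
$$C:=\{0\}\cup\bigcup_kr_k(e_1+A_k),\qquad\gamma(0):=0,\qquad\gamma\big(r_k(e_1+a)\big):=r_kg(a).$$
Then $C\subset\er^4$ is a convergent sequence. Its $k$-th piece is at distance at least $r_k/2$ from the later pieces and from $0$, so $\gamma$ is $4$-Lipschitz. Consider the closed set
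$$M':=\{(z,y)\in Z\oplus_\infty\ell_2^4:\ y\in C,\ Qz=\gamma(y),\ \|z\|\le2\}$$
and its image $M$ under $(z,y)\mapsto(\Theta z,y)$. For $(z,y),(z',y')\in M'$ we can write $z-z'=e+z''$ with $e\in E$ and $\|z''\|\le4|y-y'|$. Hence
$$\|z-z'\|\le\|\Theta e\|+\|z''\|\le\|\Theta(z-z')\|+8|y-y'| .$$
So $M$ is a bi-Lipschitz copy of $M'$ with distortion at most $9$. Being complete and bounded, $M$ is compact, and so is $M'$. By (F2), it is enough to prove that $\kappa(E,Z)\le\lambda$ for every $\lambda>\lambda(M')$.

Fix $\eta>0$. Compose a map given by (F1) with the linearization of $(z,y)\mapsto z$. We get a finite-dimensional subspace $G\subset Z$ and a $\lambda$-Lipschitz map $\varphi:M'\to G$ with $\|\varphi(z,y)-z\|\le\eta$. Let $\rho$ be a smooth probability density on $E$, supported in the open unit ball and independent of $\eta$. For $(z,y)\in M'$ with $\|z\|<1$, put
$$\Phi(z,y):=\int_E\varphi(z+e,y)\rho(e)\,de .$$
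This map is $\lambda$-Lipschitz. Its derivative in a direction $e'\in E$ equals $-\int\varphi(z+e,y)\partial_{e'}\rho(e)\,de$, which is continuous in $(z,y)$. Let $D:E\to G$ be this derivative at $(0,0)$. Since $-\int e\,\partial_{e'}\rho(e)\,de=e'$, we have
\begin{equation}\label{e:D}
\|D-\id_E\|\le C_\rho\,\eta .
\end{equation}

For $a\in A_\infty$ and $z\in Z$ with $Qz=g(a)$, take the limit along a fixed free ultrafilter
$$\Psi(z,a):=\lim_kr_k^{-1}\Big(\Phi\big(r_kz,r_k(e_1+a)\big)-\Phi(0,0)\Big)\in G .$$
Then $\Psi$ is $\lambda$-Lipschitz. By the continuity of the derivative, $\Psi(z+e,a)=\Psi(z,a)+De$ for $e\in E$. Thus $\Psi(z,a)=u(a)+D\Pi z$, where $u(a):=\Psi(Jg(a),a)$. The map $u$ is Lipschitz, and we extend it to $A$ by continuity. For $a,a'\in A$ we obtain
\begin{equation}\label{e:twist}
\|u(a')-u(a)+D\Pi z\|\le\lambda\max\{\|z\|,|a'-a|\}\qquad\text{whenever }Qz=g(a')-g(a).
\end{equation}

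Give $G$ a Euclidean norm for which $u$ is $1$-Lipschitz, and let $L$ satisfy $\|\cdot\|\le L|\cdot|$ on $G$. Apply Proposition \ref{p:net} to $u$, a finite set $\Gamma\subset H_0$ and $\eps$. Let $p\neq q$ be in $\Gamma$ and let $Qz=q-p$, so that $\|q-p\|\le\|z\|$. Using \eqref{e:twist} for $tz$ and dividing by $t$, we get
$$\big\|c_q-c_p+D\Pi z+(\|q-p\|+\eps)b\big\|\le\lambda\|z\|+(\lambda+L)\eps .$$
The pair $(q,p)$ and the vector $-z$ give the same inequality with $c_q-c_p+D\Pi z$ replaced by its negative. So the term containing $b$ may be dropped. Normalize one of the $c_p$ to be $0$ and let $\eps\to0$. By compactness we get vectors $c_p\in G$, $p\in\Gamma$, with
\begin{equation}\label{e:c}
\|c_q-c_p+D\Pi z\|\le\lambda\|z\|\qquad\text{whenever }Qz=q-p .
\end{equation}
For $p=q$ this is \eqref{e:twist} with $a=a'$.

By homogeneity, \eqref{e:c} can be solved on every finite subset of $H_1$. By compactness it can be solved on $H_1$, and by continuity on $H$. Then $F(z):=c_{Qz}+D\Pi z$ defines a $\lambda$-Lipschitz map $Z\to G$ with $F(z+e)=F(z)+De$ for $e\in E$.

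We finish with the linearization argument of Lindenstrauss, see \cite[Chapter 7]{BL}. Let $Sz$ be the value of an invariant mean on $Z$ at the bounded $G$-valued function $w\mapsto F(w+z)-F(w)$. The map $S$ is additive and $\|Sz\|\le\lambda\|z\|$, so it is linear. Moreover $S=D$ on $E$. The operator $S+(\id_E-D)\Pi$ has finite rank and fixes $E$. By \eqref{e:D} its norm is at most $\lambda+C_\rho\|\Pi\|\eta$, and $\eta$ was arbitrary.
\end{proof}

\section{Spaces far from Euclidean}\label{s:linear}

This section completes the proofs of Theorem \ref{t:main} and Theorem \ref{t:quant}(i). The missing ingredient is the following.

\begin{prop}\label{p:linear}
There is a universal $c>0$ such that, for every finite-dimensional $X$ with $d(X)\ge2$, there are $N\in\en$, a separable infinite-dimensional Banach space $Z$, a finite-dimensional subspace $E\subset Z$ with $\kappa(E,Z)\ge c\sqrt{d(X)}$, and a contraction $Z\to X\oplus_\infty\ell_2^N$ which is isometric on $E$.
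\end{prop}

As in the solution of the complemented subspaces problem \cite{LT}, the subspace will be a graph between $X$ and a Euclidean space. To keep finite-rank operators away we use an infinite tower of Rademacher projections. It is inspired by the iterative construction of G.~Pisier \cite{Pi1} and by the trace argument of P.~Enflo \cite{En}.

Let $H$ be a Euclidean space with a fixed orthonormal basis $(b_m)$, and let $\Omega(H):=\{\sum\pm b_m\}$ carry the uniform probability. For a function $F$ on $\Omega(H)$ put
$$PF:=\E\,F(\omega)\omega\in H,\qquad QF:=F-\ip{PF}{\cdot}.$$
Then $Q$ is the orthogonal projection of $L_2(\Omega(H))$ onto $\ker P$, and $|PF|\le\|F\|_2$. If $f=\ip h\cdot$ and $|h|\le\alpha$, then $\E f^4\le3\alpha^4$. Hence, for $L>0$,
\begin{equation}\label{e:trunc}
\|f\,1_{\{|f|>L\alpha\}}\|_2\le2\alpha/L .
\end{equation}

\begin{lemma}\label{l:lift}
For every $h\in H$ there is $F$ with $PF=h$, $\|F\|_\infty\le9|h|$ and $\|QF\|_2\le|h|/2$.
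\end{lemma}
\begin{proof}
Let $f=\ip h\cdot$ and $F':=f1_{\{|f|\le6|h|\}}$. By \eqref{e:trunc}, both $|h-PF'|$ and $\|QF'\|_2$ are at most $|h|/3$. Repeat with $h-PF'$ in place of $h$, and sum the resulting series.
\end{proof}

\subsection*{The construction}
By (F3) and duality, there are $x_1,\dots,x_N\in X$ and $x_1^*,\dots,x_N^*\in X^*$ with $\sum\|x_j\|^2\le1$ and $\sum\|x_i^*\|^2\le1$, such that the matrix $A:=(x_i^*(x_j))_{i,j}$ has trace-class norm $s\ge d(X)/2\ge1$. Its Hilbert--Schmidt norm is at most $1$. Write $A=OB$ with $O$ orthogonal and $B$ positive semidefinite, so that $\tr B=s$. Put $U:=B^{1/2}$, and define $T:\er^N\to X$ by $Te_j:=x_j$.

Let $H_0:=\ell_2^N$, with an orthonormal basis of eigenvectors of $B$. Inductively, let $\Omega_k:=\Omega(H_k)$ and $H_{k+1}:=\ker P\subset L_2(\Omega_k)$, with any orthonormal basis. Note that $|U\omega|=\sqrt s$ and $|B\omega|\le1$ for $\omega\in\Omega_0$.

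Let $Y$ consist of the tuples $y=(\xi,\zeta,F,F_0,F_1,\dots)$, where $\xi,\zeta\in\er^N$, $F$ is a function on $\Omega_0$, $F_k$ is a function on $\Omega_k$, $\|F_k\|_\infty\to0$, and
\begin{equation}\label{e:Y}
PF=\xi-O^{\mathsf T}\zeta,\qquad PF_0=\xi,\qquad PF_{k+1}=QF_k\quad(k\ge0).
\end{equation}
We regard $\xi,\zeta,F,F_k$ as linear maps on $Y$. The \emph{coordinates} of $y$ are the numbers $\xi_j$, $\zeta_i$, $F(\omega)$ and $F_k(\omega)$. Their \emph{weights} are $|Be_j|$, $\|x_i^*\|$, $1$ and $1$, respectively. We require the coordinates of weight zero to vanish, and omit them from the norms below. Let $\tn y$ be the supremum of the absolute values of the coordinates divided by their weights. We equip $Y$ with the equivalent norm
$$\|y\|:=\max\Big\{\max_j\frac{|\xi_j|}{|Ue_j|},\ \max_i\frac{|\zeta_i|}{\|x_i^*\|},\ \|F\|_\infty,\ \sup_k\frac{\|F_k\|_\infty}{\sqrt s}\Big\}.$$
Then $Y$ is a separable Banach space. Since $\|U\|\le1$ and $s\ge1$, we have $\|y\|\le\tn y$.

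Call a family $(u_m)\subset Y$ \emph{$k$-admissible} if it is indexed by the basis $(b_m)$ of $H_k$ and, for every coordinate $\chi$, the number $(\sum_m\chi(u_m)^2)^{1/2}$ is at most the weight of $\chi$. For such a family and $\omega\in\Omega_k$, write $u(\omega):=\sum_m\ip\omega{b_m}u_m$.

\begin{claim}\label{c:approx}
There is a universal $C_1$ such that, for every $k$-admissible family, there is $\varphi:\Omega_k\to Y$ with $\tn{\varphi(\omega)}\le C_1$ for all $\omega$, and such that for every coordinate $\chi$ the $L_2(\Omega_k)$-norm of $\chi(u(\omega)-\varphi(\omega))$ is at most a quarter of the weight of $\chi$.
\end{claim}
\begin{proof}
Put $L:=440$. In $u(\omega)$, replace by $0$ every coordinate whose absolute value exceeds $L$ times its weight. Denote the result by $(\xi',\zeta',F',F_0',\dots)$; it depends on $\omega$. By \eqref{e:trunc}, each coordinate has changed in $L_2(\Omega_k)$ by at most $2/L$ times its weight. The defects in \eqref{e:Y} are
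$$h:=\xi'-O^{\mathsf T}\zeta'-PF',\qquad h_0:=\xi'-PF_0',\qquad h_{l+1}:=QF_l'-PF_{l+1}' .$$
Recall that $\sum|Be_j|^2\le1$ and $\sum\|x_i^*\|^2\le1$. So each defect has norm at most $3L$ for every $\omega$. Since $u(\omega)$ satisfies \eqref{e:Y}, each defect also has norm at most $6/L$ in the quadratic mean over $\omega$. Moreover, $|h_l|\to0$ for every $\omega$.

For each $\omega$, use Lemma \ref{l:lift} to choose functions $G,G_0,G_1,\dots$ with
$$PG=h,\qquad PG_0=h_0,\qquad PG_{l+1}=h_{l+1}+QG_l .$$
Then $|PG_{l+1}|\le|h_{l+1}|+|PG_l|/2$. Hence $\|G\|_\infty\le9|h|$ and $\|G_l\|_\infty\le9\sum_{i\le l}2^{i-l}|h_i|$. These numbers tend to $0$ as $l\to\infty$. They are at most $54L$ for every $\omega$, and at most $108/L$ in the quadratic mean. The tuple
$$\varphi(\omega):=(\xi',\zeta',F'+G,F_0'+G_0,F_1'+G_1,\dots)$$
satisfies \eqref{e:Y} and $\tn{\varphi(\omega)}\le55L$. The error in each coordinate is at most $110/L=1/4$ times its weight.
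\end{proof}

\begin{claim}\label{c:trace}
If $S:Y\to Y$ is a bounded operator of finite rank and $(u_m)$ is $k$-admissible, then
$$\Big|\sum_m\ip{PF_k(Su_m)}{b_m}\Big|\le2C_1\sqrt s\,\|S\| .$$
\end{claim}
\begin{proof}
Let $\theta$ be the supremum of the left-hand side over all $k$ and all $k$-admissible families. We first check that $\theta<\infty$. Admissibility gives $\tn{\sum a_mu_m}\le|a|$. So for a rank one operator $S=y^*\otimes y$, the left-hand side is at most
$$\Big(\sum_my^*(u_m)^2\Big)^{1/2}|PF_k(y)|\le\tn{y^*}\,\tn y,$$
and the general case follows by summation.

Take $\varphi$ from Claim \ref{c:approx} and put $\psi:=u-\varphi$. We have
$$\sum_m\ip{PF_k(Su_m)}{b_m}=\E\,F_k\big(Su(\omega)\big)(\omega)=\E\,F_k\big(S\varphi(\omega)\big)(\omega)+\E\,F_k\big(S\psi(\omega)\big)(\omega).$$
The first term on the right has absolute value at most $C_1\sqrt s\,\|S\|$. The functions $\ip\cdot{b_m}$, together with the basis $(b_n')$ of $H_{k+1}$, form an orthonormal basis of $L_2(\Omega_k)$. Expand
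$$\psi(\omega)=\sum_m\ip\omega{b_m}v_m+\sum_nb_n'(\omega)w_n .$$
By Parseval's identity, $(4v_m)$ is $k$-admissible and $(4w_n)$ is $(k+1)$-admissible. Since $QF_k=PF_{k+1}$ on $Y$, the second term equals
$$\sum_m\ip{PF_k(Sv_m)}{b_m}+\sum_n\ip{PF_{k+1}(Sw_n)}{b_n'},$$
and its absolute value is at most $\theta/2$. Hence $\theta\le C_1\sqrt s\,\|S\|+\theta/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:linear}]
Put $X':=X\oplus_\infty\ell_2^N$ and $E':=\{(Ta,Ua):a\in\er^N\}\subset X'$. Define $\iota:E'\to Y$ by
$$\iota(Ta,Ua):=\big(Ba,\ Aa,\ 0,\ \ip{Ba}\cdot,\ 0,0,\dots\big).$$
This tuple satisfies \eqref{e:Y}. We have $(Ba)_j=\ip{Ua}{Ue_j}$, $(Aa)_i=x_i^*(Ta)$ and $\ip{Ba}\omega=\ip{Ua}{U\omega}$. So $\iota$ is a well-defined contraction. Let
$$Z:=X'\oplus_\infty Y,\qquad E:=\{(e,\iota e):e\in E'\}.$$
The projection of $Z$ onto $X'$ is a contraction which is isometric on $E$.

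Let $S:Z\to Z$ have finite rank and fix $E$. Its second component gives operators $S_1:X'\to Y$ and $S_2:Y\to Y$, of norm at most $\|S\|$, such that $S_2$ has finite rank and $\iota=S_1|_{E'}+S_2\iota$. For an operator $V:E'\to Y$, let $\tau(V)$ be the trace of the map $a\mapsto\xi(V(Ta,Ua))$ on $\er^N$. Then $\tau(\iota)=\tr B=s$.

Write $S'v:=S_1(0,v)$. Using $\xi=O^{\mathsf T}\zeta+PF$, we get
$$\tau(S_1|_{E'})=\sum_j\xi_j\big(S_1(x_j,0)\big)+\sum_i\zeta_i\big(S'UO^{\mathsf T}e_i\big)+\E\,F(S'U\omega)(\omega).$$
Since $\sum|Ue_j|^2=\sum|UO^{\mathsf T}e_i|^2=s$, the Cauchy--Schwarz inequality yields
$$|\tau(S_1|_{E'})|\le\|S\|\Big(\sum_j|Ue_j|\,\|x_j\|+\sum_i\|x_i^*\|\,|UO^{\mathsf T}e_i|+\sqrt s\Big)\le3\sqrt s\,\|S\|.$$

Next, let $(b_m)$ be the basis of $H_0$. The family $u_m:=\iota(Tb_m,Ub_m)$ is $0$-admissible, because
$$\sum_m(Bb_m)_j^2=|Be_j|^2,\qquad\sum_m(Ab_m)_i^2=\sum_jx_i^*(x_j)^2\le\|x_i^*\|^2,\qquad\sum_m\ip{Bb_m}\omega^2=|B\omega|^2\le1 .$$
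As $\xi=PF_0$, Claim \ref{c:trace} gives $|\tau(S_2\iota)|\le2C_1\sqrt s\,\|S\|$. Altogether $s\le(3+2C_1)\sqrt s\,\|S\|$, and $s\ge d(X)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quant}(i)]
We have $d(X\oplus_2\ell_2^N)\le d(X)$, so the upper estimate follows from Theorem \ref{t:euclid} and (F2). The lower one is trivial if $d(X)<2$. Otherwise, Propositions \ref{p:linear} and \ref{p:bundle} give a compact set $M\subset X\oplus_\infty\ell_2^N\oplus_\infty\ell_2^4$ with $\lambda(M)\ge c\sqrt{d(X)}/9$. This space is $\sqrt3$-isomorphic to $X\oplus_2\ell_2^{N+4}$, and increasing $N$ does not decrease $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $X$ is $D$-isomorphic to a Hilbert space, then $\Lambda(X)\le D$ by Theorem \ref{t:euclid} and (F2).

Suppose that $X$ is not Hilbertian. By (F3), it has finite-dimensional subspaces $X_0$ with $d(X_0)$ arbitrarily large. Given $X_0$, choose a subspace $X_1$ of finite codimension with $\|x_0\|\le2\|x_0+x_1\|$ for $x_0\in X_0$ and $x_1\in X_1$. By Dvoretzky's theorem, $X_1$ contains a $2$-isomorphic copy of every $\ell_2^N$. So $X_0\oplus_2\ell_2^N$ embeds into $X$ with a universal constant, and Theorem \ref{t:quant}(i) gives $\Lambda(X)=\infty$.

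Now choose finite-dimensional compact sets $K_k\subset X$ with $\lambda(K_k)\to\infty$, and a unit vector $e$. After scaling and translating, $K_k$ lies within distance $4^{-k}/10$ of $4^{-k}e$. The set $K:=\{0\}\cup\bigcup_kK_k$ is compact. Collapsing $K\setminus K_k$ to a point of $K_k$ is a $1$-Lipschitz retraction, so $\lambda(K)=\infty$ by (F2).

Collapsing $\bigcup_{j>k}K_j$ to $0$ is a $2$-Lipschitz retraction onto a finite-dimensional compact set. These retractions induce uniformly bounded projections on $\F(K)$. The projections converge pointwise, hence uniformly on compact sets, to the identity. Their ranges have the BAP by Theorem \ref{t:euclid} and (F2). Therefore $\F(K)$ has the approximation property.
\end{proof}

\section{Subsets of $\ell_\infty^n$}\label{s:infty}

It remains to prove Theorem \ref{t:quant}(ii). We apply Proposition \ref{p:bundle} to a version of the space of A.~M.~Davie \cite{Da}. His random signs would cost a logarithmic factor, so we replace them by quadratic forms of Rudin--Shapiro type.

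Let $H_k$ be the Euclidean space of functions on $\mathbb F_2^k$, so that $H_{k+1}=H_k\otimes\er^2$. For $1\le r\le6$ and $a\in\mathbb F_2^k$ put
$$q_r(x):=\sum_{i\le k-r}x_ix_{i+r},\qquad w^k_{r,a}(x):=2^{-k/2}(-1)^{q_r(x)+a\cdot x}.$$
For fixed $r$ these vectors form an orthonormal basis of $H_k$. Moreover,
\begin{equation}\label{e:mub}
|\ip{w^k_{r,a}}{w^k_{r',a'}}|\le8\cdot2^{-k/2}\qquad(r<r').
\end{equation}
Indeed, expanding the square bounds the left-hand side by $2^{-k/2}(\#\mathcal R)^{1/2}$, where $\mathcal R$ is the kernel of the bilinear form associated with $q_r+q_{r'}$. Its elements satisfy $x_{i+r'}=x_{i+r}+x_{i-r}+x_{i-r'}$ for $1\le i\le k-r'$, where coordinates with nonpositive indices are zero. So they are determined by their first $r'$ coordinates, and $\#\mathcal R\le64$.

Take unit vectors $u_1,u_2,u_3\in\er^2$ with sum $0$. For $g=(i,a)\in G_k:=\{1,2,3\}\times\mathbb F_2^k$ put
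$$\sigma_k(g):=w^k_{r,a}\in H_k,\qquad\tau_k(g):=\sigma_k(g)\otimes u_i\in H_{k+1},$$
where $r=i$ for even $k$ and $r=i+3$ for odd $k$. Averaging over $G_k$, we have
\begin{equation}\label{e:frame}
\E\,\sigma_k\otimes\sigma_k=2^{-k}\id,\qquad\E\,\tau_k\otimes\tau_k=2^{-k-1}\id,\qquad\E\,\sigma_k\otimes\tau_k=0 .
\end{equation}
Fixing the last variable in $w^{k+1}_{r,a}$ gives a vector of the form $\pm2^{-1/2}w^k_{r,a'}$. So, for $g,g'\in G_k$ and $h\in G_{k+1}$, \eqref{e:mub} gives
\begin{equation}\label{e:small}
|\ip{\sigma_k(g)}{\sigma_k(g')}-\ip{\tau_k(g)}{\tau_k(g')}|\le12\cdot2^{-k/2},\qquad|\ip{\tau_k(g)}{\sigma_{k+1}(h)}|\le8\cdot2^{-k/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:quant}(ii)]
The upper estimate follows from Theorem \ref{t:euclid}, (F2) and John's bound $d(X)\le\sqrt n$.

Fix $m\in\en$. Identify a finitely supported sequence $(v_k)_{k\ge m}$, $v_k\in H_k$, with the function on the disjoint union of the sets $G_k$, $k\ge m$, given by
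$$v(g):=\ip{\sigma_k(g)}{v_k}+\ip{\tau_k(g)}{v_{k+1}},\qquad g\in G_k .$$
Let $Z$ be the closure of these functions in the supremum norm, and let $E:=H_m$. By \eqref{e:frame},
$$v_k=2^k\,\E_{G_k}v(g)\sigma_k(g),\qquad v_{k+1}=2^{k+1}\,\E_{G_k}v(g)\tau_k(g).$$
So the identification is one-to-one, and the maps $\pi_kv:=v_k$ extend continuously to $Z$. For a bounded operator $S$ on $Z$, put $\beta_k:=2^{-k}\tr(\pi_kS|_{H_k})$. The last two formulas give
$$\beta_k=\E_{G_k}\big(S\sigma_k(g)\big)(g),\qquad\beta_{k+1}=\E_{G_k}\big(S\tau_k(g)\big)(g).$$
The function $\sigma_k(g)-\tau_k(g)$ vanishes outside $G_{k-1}\cup G_k\cup G_{k+1}$, and by \eqref{e:small} its norm is at most $12\cdot2^{-k/2}$. Hence $|\beta_k-\beta_{k+1}|\le12\cdot2^{-k/2}\|S\|$.

If $S$ has finite rank, then $\beta_k\to0$, because $\|\sigma_k(g)\|\le1$ and the elements of $Z$ vanish at infinity. If $S$ also fixes $E$, then $\beta_m=1$. Summing over $k\ge m$, we get $\kappa(E,Z)\ge2^{m/2}/41$.

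Restriction to $G_m$ is a contraction $Z\to\ell_\infty^{3\cdot2^m}$ which is isometric on $E$. Since $\ell_2^4$ is $2$-isomorphic to $\ell_\infty^4$, Proposition \ref{p:bundle} yields $\Lambda(\ell_\infty^n)\ge2^{m/2}/738$ whenever $n\ge3\cdot2^m+4$. Take the largest such $m$. The remaining small values of $n$ are covered by $\Lambda\ge1$.
\end{proof}

\section{Open problems}

Theorem \ref{t:quant}(ii) is sharp up to a constant factor, but the two bounds in Theorem \ref{t:quant}(i) do not match. In the setting of Proposition \ref{p:bundle}, composing $\Theta$ with a projection onto $\Theta(E)$ shows that $\kappa(E,Z)$ is at most the relative projection constant of $\Theta(E)$ in $X$. This suggests the following.

\begin{question}
Is $\Lambda(X)$, for finite-dimensional $X$, equivalent up to universal constants to the largest relative projection constant of a subspace of $X$?
\end{question}

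Our lower bound in terms of $d(X)$ uses a large Euclidean summand, and we do not know whether it is needed.

\begin{question}
Are there $c,\alpha>0$ such that $\Lambda(X)\ge c\,d(X)^\alpha$ for every finite-dimensional $X$?
\end{question}

\end{document}
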